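# Exact Correlated Equilibria of Congestion Games with Exponentially Many Players

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known polynomial-time algorithms for exact correlated equilibrium assume that the number of players is polynomial in the size of the input. This fails for a congestion game in which each population of identical players is specified by writing its size in binary. We show that such games are nevertheless tractable. For arbitrary nondecreasing, population-specific cost functions, we compute an exact rational correlated equilibrium in deterministic time polynomial in the *logarithm* of the number of players. When strategies are given implicitly, for instance as paths in a network, we compute a distribution that is exactly stable against all deviations of bounded degree, and in particular an exact coarse correlated equilibrium. The main ingredient is a separation oracle in which all but polynomially many players act deterministically. Monotonicity of the costs ensures that the resulting error always has a favorable sign. Some structure is necessary: in general games with two populations and two actions, finding a correlated equilibrium takes $\Omega(N^{1/4})$ steps with payoff queries, where $N$ is the number of players.

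## 1 Introduction

We study the computation of a correlated equilibrium (CE) [Aumann, 1974] in congestion games [Rosenthal, 1973], allowing different kinds of players to have different cost functions [Milchtaich, 1996]. Nash equilibria of these games are hard to find even when the cost functions are shared. The problem is PLS-complete for pure equilibria [Fabrikant *et al.*, 2004] and complete for PPAD $\cap$ PLS for mixed ones [Babichenko & Rubinstein, 2021].

Correlated equilibria are easier. The Ellipsoid Against Hope algorithm of Papadimitriou and Roughgarden [2008], in the exact form due to Jiang and Leyton-Brown [2015], finds one in polynomial time under two assumptions. Expected payoffs under independent play must be efficiently computable. The game must also have *polynomial type*, meaning that it has polynomially many players, each with polynomially many strategies.

The natural description of a large congestion game violates both assumptions. A traffic instance does not list its drivers. It lists origins, destinations and vehicle classes, and gives a count for each. The number of players $N$ can therefore be exponential in the input size. Moreover, under independent play the load of a resource takes exponentially many values, with probabilities that have exponentially many bits.

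### 1.1 Games that are not of polynomial type

Papadimitriou and Roughgarden asked what can be done for games that are not of polynomial type. Subsequent work has concentrated on large strategy sets. There, recent results give evidence that CE is intractable in general [Anagnostides *et al.*, 2026a; 2026b], and positive results restrict the deviations available to a player. Farina and Pipis [2024] compute exact equilibria against linear deviations in polyhedral games. Daskalakis *et al.* [2025] extend this to general convex strategy sets, and Zhang *et al.* [2025] to classes of deviations of polynomial dimension. These two extensions compute $\epsilon$-equilibria, in time polynomial in $\log(1/\epsilon)$.

All of these algorithms take time at least linear in the number of players. For exponentially many players, exact algorithms were available in special cases. For example, in a single-commodity network with shared costs, a pure Nash equilibrium is a convex minimum-cost flow [Fabrikant *et al.*, 2004]. We know of no earlier exact algorithm for general congestion games with running time polynomial in $\log N$, even for coarse correlated equilibrium with listed strategies and shared costs.

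### 1.2 Our results

We remove the restriction on the number of players for all congestion games with nondecreasing costs. The cost functions need not be convex, smooth or given by formulas. We only evaluate them at polynomially many points.

- If the strategies are listed, we compute an exact CE in time polynomial in $\log N$ and the other input parameters.
- If the strategies are accessed through an oracle such as a shortest-path algorithm, we compute an exact equilibrium against any class of deviations spanned by polynomially many features. This covers coarse correlated equilibria, linear deviations, and polynomial deviations of fixed degree.

Both statements follow from Theorem 4.4. The second allows exponentially many players and exponentially many strategies at once. It does not give a full CE for exponentially many strategies, and we make no claim about that problem.

The separation oracles in earlier work let all players randomize independently, which makes a certain expectation exactly zero. We need only that this expectation be nonnegative. We therefore round down the expected number of players on each strategy, place those players deterministically, and let the few remaining players randomize. A deterministic player who would move onto a resource faces a higher expected cost there than a randomizing player does. One who would move off it faces a lower cost. Both discrepancies push the expectation in the direction we want, however irregular the cost functions are.

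We also show that a large population is a real obstacle without such structure. Theorem 5.1 gives a lower bound of $\Omega(N^{1/4})$ for games with two populations and two actions.

Section 2 fixes notation. Section 3 gives an exact form of the Ellipsoid Against Hope framework and explains why its usual oracle is unavailable. Section 4 presents and analyzes our algorithm. Section 5 proves the lower bound, and Section 6 concludes.

## 2 Preliminaries

A game has $d$ resources and $k$ *types* of players. There are $N_\tau\ge1$ players of type $\tau$, and $N=\sum_\tau N_\tau$. Each of them chooses a strategy from a nonempty set $S_\tau\subseteq\{0,1\}^d$, where $s_r=1$ means that strategy $s$ uses resource $r$. In a profile $\sigma$, the load of $r$ is $\ell_r(\sigma)=\sum_i\sigma_{i,r}$.

Type $\tau$ has a nondecreasing cost function $c_{\tau,r}:\{1,\dots,N\}\to\{0,\dots,C\}$ for each resource. The *prices* faced by a player $i$ of type $\tau$ are

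$$\pi_{i,r}(\sigma)=c_{\tau,r}\big(\ell_r(\sigma)-\sigma_{i,r}+1\big).$$

They depend only on the other players' strategies. The cost to $i$ of playing $s$ is $\langle s,\pi_i(\sigma)\rangle$.

We access the game through three polynomial-time subroutines:

- a *cost oracle*, which evaluates $c_{\tau,r}$;
- a *strategy oracle*, which takes a rational $u\ge0$ and returns some $s\in S_\tau$ minimizing $\langle u,s\rangle$;
- a *feature map* $f_\tau:S_\tau\to\{-C,\dots,C\}^h$, which specifies the deviations to be considered.

Throughout Sections 3 and 4, "polynomial" means polynomial in $d$, $k$, $h$, $\log N$, $\log C$ and the size of any further input.

A *deviation* $\phi$ for type $\tau$ maps each $s\in S_\tau$ to a distribution over $S_\tau$. Its *displacement* at $s$ is $\mathbb E_{s'\sim\phi(s)}[s']-s$. We call $\phi$ *$f$-linear* if there is a real $d\times h$ matrix $Y_\tau$ such that the displacement at every $s$ equals $Y_\tau f_\tau(s)$.

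**Definition 2.1.** *A distribution over profiles is an* $f$-equilibrium *if, for every type $\tau$, every player $i$ of that type, and every $f$-linear deviation with matrix $Y_\tau$,*

$$\mathbb E\,\big\langle Y_\tau f_\tau(\sigma_i),\ \pi_i(\sigma)\big\rangle\ \ge\ 0. \tag{1}$$

The left side of (1) is the expected increase in $i$'s cost from deviating. If $S_\tau$ is listed and $f_\tau(s)$ is the indicator vector of $s$ in the list, then every deviation is $f$-linear, so an $f$-equilibrium is a CE. If $f_\tau(s)=(1,s)$, then all constant and all affine deviations are $f$-linear, so an $f$-equilibrium is in particular a coarse CE. Taking all monomials in $s$ up to a fixed degree gives the polynomial deviations of that degree.

Profiles are too long to write down, so we work with *configurations*. A configuration $n$ lists the nonzero counts $n_{\tau,s}$ of type-$\tau$ players using strategy $s$. It determines the loads $\ell_r(n)$.

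To turn $n$ into a random profile, arrange the players of each type in a cycle, assign them strategies in consecutive blocks of lengths $n_{\tau,s}$, and rotate the assignment by a uniformly random amount. Each player of type $\tau$ then receives $s$ with probability $n_{\tau,s}/N_\tau$. Her recommendation can be computed from $n$, the rotation and her index in polynomial time.

Define $W(n)=(W_1(n),\dots,W_k(n))$, where $W_\tau(n)$ is the $d\times h$ matrix with entries

$$W_\tau(n)_{r,j}=\sum_{s}n_{\tau,s}\;c_{\tau,r}\big(\ell_r(n)-s_r+1\big)\,f_\tau(s)_j .$$

These are integers of magnitude at most $NC^2$. For $Y=(Y_1,\dots,Y_k)$ and any profile $\sigma$ with configuration $n$,

$$\langle Y,W(n)\rangle=\sum_i\big\langle Y_{\tau(i)}f_{\tau(i)}(\sigma_i),\ \pi_i(\sigma)\big\rangle, \tag{2}$$

where $\tau(i)$ is the type of $i$. If $n$ is random and is implemented by rotation, the left side of (1) equals $\mathbb E\langle Y_\tau,W_\tau(n)\rangle/N_\tau$.

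## 3 The Ellipsoid Against Hope Framework

The framework runs the ellipsoid method on a dual system that is known to be infeasible, and reads an equilibrium off the certificate of infeasibility. This section assembles the tools we need. The ideas in it come from earlier work, and we give proofs because we need exact versions.

We use two facts from Grötschel *et al.* [1988, Sections 6.4 and 6.5]. Both concern a polyhedron in $\mathbb R^D$ that can be described by inequalities of a known encoding length.

- **(F1)** Given a separation oracle, one can decide whether the polyhedron is empty in oracle-polynomial time.
- **(F2)** Suppose the polyhedron is full-dimensional and is given by a linear optimization oracle. Given a rational point, one can in oracle-polynomial time either confirm membership or find a facet-defining inequality that the point violates.

**Lemma 3.1.** *Suppose a procedure takes any $y\in\mathbb Q^D$ and returns a linear inequality violated by $y$, with integer coefficients of at most $b$ bits. Then with $\mathrm{poly}(D,b)$ time and calls, on points of size $\mathrm{poly}(D,b)$, we can collect returned inequalities that have no common solution.*

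*Proof.* The procedure is a valid separation oracle for the empty polyhedron. Run (F1) with it, using the encoding bound implied by $b$. The run ends in polynomial time with the verdict "empty". Let $Q$ be the polyhedron defined by the inequalities returned during the run. It obeys the same encoding bound, and every answer given was also a correct answer for $Q$. The same run is therefore a run on $Q$, so $Q$ is empty. □

The bound $b$ must not depend on the query. Following Jiang and Leyton-Brown [2015], we will ensure this by generating cuts from pure outcomes and never from mixtures.

Let $P_\tau=\operatorname{conv}(S_\tau)+\mathbb R^d_{\ge0}$. Call $\delta\in\mathbb R^d$ *admissible at* $s\in S_\tau$ if

- **(A1)** $\delta_r\ge0$ whenever $s_r=0$, and $\delta_r\le0$ whenever $s_r=1$; and
- **(A2)** $s+\epsilon\delta\in P_\tau$ for some $\epsilon>0$.

The displacement of any deviation at $s$ is admissible at $s$.

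**Lemma 3.2.** *Given $s\in S_\tau$ and $\delta\in\mathbb Z^d$, we can in polynomial time either confirm that $\delta$ is admissible at $s$, or find $a\in\mathbb Z^d$ with $\|a\|_\infty\le d!$ such that $\langle a,\delta\rangle<0$ and $\langle a,\delta'\rangle\ge0$ for every $\delta'$ admissible at $s$.*

*Proof.* If (A1) fails, a signed unit vector serves as $a$. The zero vector is admissible, so assume that (A1) holds and $\delta\neq0$.

The polyhedron $P_\tau$ is full-dimensional, with 0/1 vertices and unit vectors as its extreme rays. By Cramer's rule, each facet can be written as $\langle a,x\rangle\ge\beta$, where $a$ is a primitive integer vector with $\|a\|_\infty\le d!$ and $\beta$ is an integer. We can minimize linear functions over $P_\tau$: an objective with a negative coordinate is unbounded, and the strategy oracle handles all others.

Apply (F2) to $s+\epsilon\delta$ with $\epsilon=1/(2\,d!\,\|\delta\|_1)$. If this point is in $P_\tau$, then (A2) holds. Otherwise we obtain a violated facet $\langle a,x\rangle\ge\beta$. Its slack at $s$ is a nonnegative integer and $|\langle a,\epsilon\delta\rangle|\le1/2$, so the slack is zero and $\langle a,\delta\rangle<0$. Since the facet is tight at $s$, every $\delta'$ satisfying (A2) has $\langle a,\delta'\rangle\ge0$. □

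Our dual system, in the variables $Y=(Y_1,\dots,Y_k)$, has two kinds of inequalities:

$$\begin{aligned}
\langle Y,W(n)\rangle&\le-1 &&\text{for every configuration } n,\\
\langle a,Y_\tau f_\tau(s)\rangle&\ge0 &&\text{for every }\tau,\ s\in S_\tau,\text{ and }a\text{ as in Lemma 3.2}.
\end{aligned}\tag{$D$}$$

We call these *configuration cuts* and *validity cuts*. The matrix of an $f$-linear deviation satisfies all validity cuts for its type.

The existence proofs of Hart and Schmeidler [1989] and Nau and McCardle [1990] refute a dual vector by using a stationary distribution. For nonlinear deviations, the corresponding object is an *expected fixed point* [Zhang *et al.*, 2024], which Zhang *et al.* [2025] approximate by a second, inner run of the ellipsoid method. The option of returning a validity cut when no fixed point is found is due to Daskalakis *et al.* [2025]. The following is an exact, one-sided version.

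**Lemma 3.3.** *Given a type $\tau$ and an integer matrix $Y_\tau$, write $\delta(s)=Y_\tau f_\tau(s)$. In polynomial time we can find either a validity cut violated by $Y_\tau$, or a rational distribution $q$ on at most $d+1$ strategies such that $\delta(s)$ is admissible at every $s$ in its support and*

$$\sum_s q_s\,\delta(s)\ \ge\ 0\qquad\text{in every coordinate}. \tag{3}$$

*Proof.* Apply Lemma 3.1 in $\mathbb R^d$ to the following procedure. If the query $u$ has a negative coordinate $r$, return $u_r\ge0$. Otherwise obtain a strategy $s$ minimizing $\langle u,s\rangle$, and test $\delta(s)$ by Lemma 3.2. If it is not admissible, abandon the run and output the resulting validity cut. If it is admissible, return the inequality $\langle u,\delta(s)\rangle\le-1$.

The query violates this last inequality. Indeed, $s$ minimizes $\langle u,\cdot\rangle$ over $P_\tau$, so (A2) gives $\langle u,\delta(s)\rangle\ge0$. The coefficients have size polynomial in that of $Y_\tau$, independently of $u$.

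If the run is not abandoned, we obtain polynomially many strategies $s$, all of which passed the test, such that no $u\ge0$ satisfies $\langle u,\delta(s)\rangle\le-1$ for all of them. By Farkas' lemma, some distribution $q$ on these strategies satisfies (3). Together with normalization this is a linear program with $d+1$ constraints besides $q\ge0$. A basic solution has support at most $d+1$. □

The standard oracle would now have every player of type $\tau$ draw independently from the distribution found for that type. It would then fix the players one at a time, by the method of conditional expectations, to reach a pure profile. In our setting this takes $N$ steps, and each step needs expectations over exponentially many loads.

The obvious shortcut, in which all players of a type follow a single draw, does not work. Take two parallel links with cost $c(\ell)=\ell$, and the deviation that swaps them. If all $N\ge2$ players choose the same link, then (2) equals $N(1-N)<0$, and no cut is obtained.

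## 4 Our Algorithm

We replace independent play by a distribution with two properties. Only polynomially many players randomize in it, and the expectation of (2) remains nonnegative.

### 4.1 An Oracle with Few Random Players

Fix an integer $Y$, write $\delta^\tau(s)=Y_\tau f_\tau(s)$, and suppose that Lemma 3.3 has returned a distribution $q^\tau$ for every type. For each $s$ in the support of $q^\tau$, assign $\lfloor N_\tau q^\tau_s\rfloor$ players of type $\tau$ to $s$. Call them *fixed*. The number of remaining, *free* players of that type is

$$K_\tau=\sum_s\big(N_\tau q^\tau_s-\lfloor N_\tau q^\tau_s\rfloor\big).$$

This is an integer smaller than $d+1$, so $K_\tau\le d$. Each free player independently chooses $s$ with probability $(N_\tau q^\tau_s-\lfloor N_\tau q^\tau_s\rfloor)/K_\tau$. This rounding rule is known in sequential Monte Carlo as residual resampling [Liu & Chen, 1998].

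Let $\sigma$ be the resulting random profile and $n$ its configuration. By construction,

$$\mathbb E\,n_{\tau,s}=N_\tau q^\tau_s. \tag{4}$$

**Lemma 4.1.** $\mathbb E\,\langle Y,W(n)\rangle\ge0$.

*Proof.* By (2), it suffices to show that for every type $\tau$ and resource $r$,

$$\sum_{i:\,\tau(i)=\tau}\mathbb E\big[\delta^\tau_r(\sigma_i)\,\pi_{i,r}(\sigma)\big]\ \ge\ 0. \tag{5}$$

Write $c=c_{\tau,r}$, extended by $c(0)=0$ and $c(N+1)=c(N)$, and let $L=\ell_r(\sigma)$.

We define a reference price $\alpha$. If $K_\tau=0$, put $\alpha=\mathbb E\,c(L)$. Otherwise put $\alpha=\mathbb E\,c(L-\sigma_{i,r}+1)$ for a free player $i$ of type $\tau$. These players are independent and identically distributed, so the choice of $i$ is immaterial. Since $c$ is nonnegative and nondecreasing, in both cases

$$0\ \le\ \mathbb E\,c(L)\ \le\ \alpha\ \le\ \mathbb E\,c(L+1). \tag{6}$$

We claim that every player $i$ of type $\tau$ satisfies

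$$\mathbb E\big[\delta^\tau_r(\sigma_i)\,\pi_{i,r}(\sigma)\big]\ \ge\ \alpha\;\mathbb E\big[\delta^\tau_r(\sigma_i)\big]. \tag{7}$$

There are three cases.

1. *Player $i$ is free.* Her price depends only on the other players, so it is independent of $\sigma_i$. Its mean is $\alpha$, and (7) holds with equality.
2. *Player $i$ is fixed and does not use $r$.* Her expected price is $\mathbb E\,c(L+1)\ge\alpha$. By (A1), $\delta^\tau_r(\sigma_i)$ is a nonnegative constant.
3. *Player $i$ is fixed and uses $r$.* Her expected price is $\mathbb E\,c(L)\le\alpha$. By (A1), $\delta^\tau_r(\sigma_i)$ is a nonpositive constant.

This proves (7). Summing over $i$ and using (4), the left side of (5) is at least

$$\alpha N_\tau\sum_s q^\tau_s\,\delta^\tau_r(s).$$

This is nonnegative by (3) and (6). □

Monotonicity was used only in (6), and the sizes of the jumps of $c$ played no role. At most $kd$ players are random, so we can now afford the derandomization of Jiang and Leyton-Brown [2015].

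---

**Algorithm 1** Finds an inequality of $(D)$ violated by a given rational $Y$.

1. Multiply $Y$ by a positive integer so that it becomes integral.
2. Apply Lemma 3.3 to each type. If it produces a validity cut, return that cut.
3. Form the fixed and free players from the distributions $q^\tau$, storing the fixed players as counts.
4. For each free player in turn, assign her a strategy in her support that maximizes the conditional expectation of $\langle Y,W(n)\rangle$, given the assignments made so far.
5. Return the configuration cut of the resulting configuration.

---

**Lemma 4.2.** *Algorithm 1 runs in polynomial time. If it reaches Step 5, its configuration $n$ uses at most $d+1$ strategies of each type and satisfies $\langle Y,W(n)\rangle\ge0$.*

*Proof.* Before Step 4 the expectation is nonnegative, by Lemma 4.1. At each assignment, the current conditional expectation is an average of the values among which we choose, so it never decreases. At the end no randomness remains, which gives the inequality. The scaling in Step 1 does not affect its sign. All strategies used lie in the supports of the $q^\tau$.

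For the running time, Step 4 evaluates at most $kd(d+1)$ conditional expectations. In each of them the players are independent, so by (2) the value is

$$\sum_i\sum_r\mathbb E\big[\delta^{\tau(i)}_r(\sigma_i)\big]\cdot\mathbb E\big[c_{\tau(i),r}\big(1+\textstyle\sum_{i'\ne i}\sigma_{i',r}\big)\big].$$

Fixed players with the same type and strategy contribute equal terms. Hence the outer sum has at most $k(d+1)+kd$ distinct terms, with known multiplicities.

In each term, the argument of the cost function is a known integer plus a sum of at most $kd$ independent 0/1 variables. Its distribution is computed exactly by at most $kd$ convolutions, and the expectation then needs at most $kd+1$ cost queries. All probabilities have a common denominator that is a product of at most $kd$ integers of polynomial size. □

**Corollary 4.3.** *For every rational $Y$, Algorithm 1 returns an inequality of $(D)$ violated by $Y$. Its coefficients are integers of magnitude at most $\max\{NC^2,\ d!\,C\}$.*

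### 4.2 Computing the Equilibrium

The bound in Corollary 4.3 does not depend on $Y$, and it has polynomially many bits. Lemma 3.1 therefore applies. We write each validity cut as $\langle Y,V\rangle\ge0$, where $V$ equals $a\,f_\tau(s)^T$ in block $\tau$ and zero in the other blocks.

---

**Algorithm 2** Computes an exact $f$-equilibrium.

1. Apply Lemma 3.1 in dimension $kdh$, with Algorithm 1 as the procedure. Let $n^1,\dots,n^m$ be the configurations and $V^1,\dots,V^{m'}$ the validity cuts that it returns.
2. Find a basic solution of
$$\sum_t\lambda_tW(n^t)=\sum_j\kappa_jV^j,\qquad\sum_t\lambda_t=1,\qquad\lambda\ge0,\quad\kappa\ge0. \tag{$P$}$$
3. Output the distribution that selects $n^t$ with probability $\lambda_t$, implemented by rotation as in Section 2.

---

**Theorem 4.4.** *For every congestion game with nondecreasing type-specific costs and every choice of feature maps, Algorithm 2 computes an exact $f$-equilibrium deterministically, in time polynomial in $d$, $k$, $h$, $\log N$ and $\log C$. The output is a rational distribution on at most $kdh+1$ configurations, each using at most $d+1$ strategies of each type.*

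*Proof.* By Lemma 3.1 and Corollary 4.3, Step 1 makes polynomially many calls to Algorithm 1, on inputs of polynomial size. By Lemma 4.2 it runs in polynomial time. It ends with an infeasible system

$$\langle Y,W(n^t)\rangle\le-1\quad(t\le m),\qquad\langle Y,V^j\rangle\ge0\quad(j\le m').$$

By Farkas' lemma there are $\lambda,\kappa\ge0$ with $\sum_t\lambda_tW(n^t)=\sum_j\kappa_jV^j$ and $\sum_t\lambda_t>0$. After normalization they solve $(P)$. This is an explicit linear program of polynomial size with $kdh+1$ equations. A basic solution can thus be found in polynomial time, and it has at most $kdh+1$ positive entries.

To verify (1), take an $f$-linear deviation for type $\tau$, with matrix $Y_\tau$. Extend it to $Y$ by putting zero in the other blocks. Its displacements are admissible, so $\langle Y,V^j\rangle\ge0$ for every $j$. Therefore

$$\sum_t\lambda_t\langle Y_\tau,W_\tau(n^t)\rangle=\sum_j\kappa_j\langle Y,V^j\rangle\ \ge\ 0.$$

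For each player of type $\tau$, the left side is $N_\tau$ times the expectation in (1). □

**Corollary 4.5.** *In congestion games with nondecreasing type-specific costs and population sizes written in binary, the following can be computed exactly in polynomial time:*

1. *a correlated equilibrium, when the strategies are listed;*
2. *a coarse correlated equilibrium, and more generally an equilibrium against all polynomial deviations of any fixed degree, when the strategies of each type are the paths between two vertices of a directed graph.*

*Proof.* Use the feature maps described after Definition 2.1. The strategy oracle scans the list in the first case. In the second it computes a shortest path, which suffices because it is only called with nonnegative weights. □

## 5 A Lower Bound for General Payoffs

One might hope that identical players alone make the problem tractable. We show that they do not. The proof hides a path along which the players' incentives lead to a single state. This technique goes back to lower bounds for local search [Aldous, 1983; Aaronson, 2006]. Babichenko and Barman [2015] and Hart and Nisan [2018] proved query lower bounds for CE with many distinct players.

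In this section a *state* records how many players of each type take each action. An algorithm may query one player's payoff in one profile. It must output a list of states that contains the support of some CE, as any explicit description of a distribution over states does.

**Theorem 5.1.** *For infinitely many $N$ there is a family of $N$-player games with two types, two actions and integer payoffs of magnitude $\mathrm{poly}(N)$, in which a player's payoff depends only on her type, her action and the state, with the following property. Any randomized algorithm that succeeds on every game in the family with probability at least $1/2$ needs $\Omega(N^{1/4})$ queries and output states in total.*

*Proof.* Let $B\ge2$, $T=B^2$ and $H=5T^2$. Each type has $2H$ players, so $N=20B^4$. The actions are 0 and 1. Denote a state by $(x,z)\in\{-H,\dots,H\}^2$, where $H+x$ players of the first type and $H+z$ of the second take action 1.

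Give each edge $e$ of this grid an integer label $g(e)$. With the others' actions held fixed, a player chooses between the two ends of an edge, horizontal for the first type and vertical for the second. She receives $g(e)$ for action 1 and zero for action 0. A query thus reveals at most one label.

Let $\Delta(x,z)$ be the sum, over all players, of the gain from switching actions unilaterally. In terms of the edges at $(x,z)$,

$$\Delta(x,z)=(H-x)\,g(\text{right})-(H+x)\,g(\text{left})+(H-z)\,g(\text{up})-(H+z)\,g(\text{down}).$$

Always switching is a deviation. Every CE therefore has $\mathbb E\,\Delta\le0$, and its support contains a state with $\Delta\le0$.

*Base labels.* Label the edge from $(x,z)$ to $(x+1,z)$ by $1$ if $x<0$ and by $-1$ otherwise. Label the edge from $(0,z)$ to $(0,z+1)$ by $H+1$ if $z<0$ and by $-(H+1)$ otherwise. Label all other vertical edges by zero. Then

$$\Delta(x,z)=\begin{cases}2|x| & x\ne0,\\ 2(H+1)|z|-2H & x=0,\ z\ne0,\\ -2H(H+2) & x=z=0.\end{cases}$$

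So $\Delta$ is positive everywhere except at the origin.

*The hidden path.* Let $v_0=(0,0),v_1,\dots,v_T$ be a path whose steps go right or up. Add $3H(T+t)$ to the label of the edge $v_tv_{t+1}$. At the origin, $\Delta$ increases by $3H^2T>2H(H+2)$. At $v_t$ with $0<t<T$, both coordinates lie in $[0,T]$, so $\Delta$ increases by at least

$$3H\big[(H-T)(T+t)-(H+T)(T+t-1)\big]=3H\big[H+T-2T(T+t)\big]>0.$$

Hence $\Delta>0$ at every state other than $v_T$, and every CE has $v_T$ in its support.

*Finding the endpoint.* Build the path from $B$ blocks of $B$ steps. Block $b$ takes $j_b$ steps right and then $B-j_b$ steps up, where the $j_b$ are independent and uniform on $\{0,\dots,B\}$. Say that a grid edge is *in block $b$* if the coordinates of its lower or left end have a sum in $[(b-1)B,bB)$.

Condition on all the variables except $j_t$. On any antidiagonal at or beyond the end of block $t$, the path's first coordinate is $j_t$ plus a constant. So a given edge in a block after $t$ lies on the path with probability at most $1/(B+1)$. The same bound holds for the probability that a given state equals $v_T$.

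Consider an algorithm that makes at most $Q$ queries and outputs at most $M$ states, where $Q+M\le B/2$, and fix its random bits. In a modified run, answer the $t$-th query truthfully unless its edge is in a block after $t$, in which case give the base label. In this run the $t$-th query depends only on $j_1,\dots,j_{t-1}$, and the output depends only on $j_1,\dots,j_Q$.

The real run differs from the modified one only if, for some $t$, the $t$-th modified query hits a path edge in a block after $t$. This has probability at most $Q/(B+1)$. The modified output contains $v_T$ with probability at most $M/(B+1)$, because it is independent of $j_{Q+1}$. The success probability is therefore at most $(Q+M)/(B+1)<1/2$. Averaging over the random bits, some game in the family has success probability below $1/2$. Thus $Q+M>B/2=\Omega(N^{1/4})$ is necessary. □

## 6 Conclusion

We have shown that exact correlated equilibria of congestion games with nondecreasing costs can be computed in time polynomial in the logarithm of the number of players. The same algorithm handles networks, against any class of deviations spanned by polynomially many features. Independence among the players is more than the Ellipsoid Against Hope argument requires. With nondecreasing costs, nearly all players can be placed deterministically, and the needed inequality survives.

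Theorem 5.1 rules out a comparable algorithm for arbitrary payoffs given by queries, but its games are not presented as congestion games. We do not know whether congestion games with exponentially many players remain tractable when costs may decrease with load, as they do in cost sharing.
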